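\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoreme}{Theorem}
\renewcommand{\thetheoreme}{\Alph{theoreme}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\Sinf}{\mathbb{S}^1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\tf}{\tilde f}
\newcommand{\hf}{\hat f}
\newcommand{\tM}{\tilde M}
\newcommand{\hM}{\hat M}
\newcommand{\rot}{\mathrm{rot}_f}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Rational rotational direction: a short proof]{Periodic orbits of
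conservative surface homeomorphisms with rational rotational direction:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a homeomorphism of a closed oriented surface of genus at least two,
isotopic to the identity and preserving a fully supported probability measure
whose rotation vector is proportional to an integral class. Guih\'eneuf,
Le~Calvez and Passeggi proved that it has infinitely many periodic orbits, which
form homotopical intervals of rotation approximating the rotation vectors of
ergodic measures. We give a short proof of their complete statement, by looking
at a transverse foliation from the circle at infinity.
\end{abstract}

\maketitle

\noindent {\bf Keywords:} Rotation vector, transverse foliation, circle at
infinity, flux

\medskip
\noindent {\bf MSC 2020:} 37C25, 37E30, 37E45

\tableofcontents

\section{Introduction}

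\subsection{Rotation vector}

Throughout the text, $S$ is a closed oriented surface of genus at least $2$ and
$f$ is a homeomorphism of $S$ isotopic to the identity. Given an isotopy
$I=(f_t)_{t\in[0,1]}$ from $\Id$ to $f$, write $I(z)$ for the path
$t\mapsto f_t(z)$, and $I^n(z)$ for the concatenation of
$I(z),\dots,I(f^{n-1}(z))$. Up to homotopy with fixed endpoints, these paths do
not depend on $I$ (see \cite{H}). A fixed point $z$ is \emph{contractible} if the
loop $I(z)$ is null-homotopic.

The \emph{rotation vectors} of an invariant Borel probability measure $\mu$ and of
a point $z$ are the classes of $H_1(S,\R)$ such that, for all closed $1$-forms
$\theta$,
\[
\langle[\theta],\rot(\mu)\rangle=\int_S\Big(\int_{I(z)}\theta\Big)\,d\mu(z),
\qquad
\langle[\theta],\rot(z)\rangle=\lim_{n\to+\infty}\frac1n\int_{I^n(z)}\theta .
\]
By Birkhoff's theorem, $\rot(z)$ exists $\mu$-almost everywhere, and is almost
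everywhere equal to $\rot(\mu)$ when $\mu$ is ergodic.

\subsection{The main theorem}

Let $\kappa$ be a free homotopy class of loops of $S$, with homology class
$[\kappa]$, and let $r\geq1$ be an integer. Following \cite{GLP}, we call
$(\kappa,r)$ a \emph{homotopical interval of rotation} if there is an integer
$s\geq 1$ with the following property: for each fraction $p/q\in[0,1]$ in lowest
terms, $f^{rq}$ has a fixed point $z$ whose period under $f$ is at least $q/s$ and
whose loop $I^{rq}(z)$ lies in $\kappa^p$. Our purpose is a new proof of the main
result of \cite{GLP}.

\begin{theoreme}[Guih\'eneuf, Le Calvez, Passeggi]\label{th:main}
Assume that $f$ preserves a Borel probability measure $\lambda$ with support $S$
and that $\rot(\lambda)\in\R H_1(S,\Z)$. Then the set of periodic points of $f$ is
infinite.

Moreover, let $\nu$ be an ergodic invariant probability measure, other than a
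Dirac measure at a contractible fixed point. Then each neighborhood of $\rot(\nu)$
contains a vector $[\kappa]/r$, where $(\kappa,r)$ is a homotopical interval of
rotation.
\end{theoreme}

\begin{remark*}
Like the proof in \cite{GLP}, ours starts from a maximal isotopy \cite{BCL} and a
transverse foliation \cite{Lec}, and it uses Brouwer's theorem, a
Poincar\'e--Birkhoff theorem and classical hyperbolic geometry. The original proof
needs in addition the horseshoe theorem of Le Calvez and Tal \cite{LT2}, the main
theorem and several lemmas of Lellouch's memoir \cite{Lel}, a detailed study of
transverse paths accumulating on one another, Atkinson's theorem and prime end
theory. We use none of these, and no statement of \cite{GLP}.
\end{remark*}

\begin{remark*}
The first assertion of Theorem~\ref{th:main} was obtained independently by Prasad
\cite{Pr}. His argument is short, but it rests on a non-vanishing theorem for
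periodic Floer homology and does not give the second assertion.
\end{remark*}

\begin{remark*}
Several ideas below are borrowed. The alternative between a forcing argument and
the Poincar\'e--Birkhoff theorem comes from \cite{GLP}. So do the arguments for
Lemma~\ref{le:realized}, Corollary~\ref{co:flux}(2), Lemma~\ref{le:turning} and
Proposition~\ref{prop:PB}, and the use of a product of two returns in
Proposition~\ref{prop:linked}. Lemma~\ref{le:forcing} is the basic forcing lemma of
\cite{LT1}, and Lemma~\ref{le:rectangle} is a light version of the construction in
\cite{LT2}. Lemma~\ref{le:endpoints} is Weil's classical argument on asymptotic
directions (see \cite{NZ}).

The chords that we attach to orbits are analogues of the tracking geodesics studied
by Garc\'ia-Sassi, Guih\'eneuf and Lessa \cite{GGL}. Extending \cite{Lel}, these
authors show that crossing tracking geodesics force periodic orbits, and this is
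the earlier result closest to Proposition~\ref{prop:linked}. They consider
measures with positive speed in the universal cover of $S$. We work in the
universal cover of the domain of the foliation, where leaves have endpoints and no
condition on the speed is needed.
\end{remark*}

\subsection{Idea of the proof}

Let $M$ be the component of the domain of the foliation that carries $\nu$, and
$\G$ its group of deck transformations. The hypothesis on $\rot(\lambda)$ tells us
that the \emph{flux} morphism $\Phi:T\mapsto[T]\wedge\rot(\lambda)$ on $\G$ has
discrete image. Unless $M$ is an annulus, we view its universal cover as the
hyperbolic disk. A typical orbit then defines a chord of the circle at infinity
(Section~\ref{s:infinity}), and two linked chords produce the required periodic
orbits (Section~\ref{s:forcing}).

Suppose that the chord $\gamma$ of a $\nu$-typical point is linked with no other
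one. If $\gamma$ is invariant under some $T\neq\Id$, then $\Phi(T)=0$ and the
Poincar\'e--Birkhoff theorem applies (Section~\ref{s:annular}). If not, $\gamma$ is
the limit of a sequence of disjoint translates $h_i\gamma$. As for an area
preserving flow, $\Phi(h_i)$ measures what passes between $\gamma$ and
$h_i\gamma$. So $|\Phi(h_i)|$ decreases strictly as $h_i\gamma$ approaches
$\gamma$, which discreteness forbids.

\section{Definitions, notations and preliminaries}

The hypotheses of Theorem~\ref{th:main} are in force from now on. ``Recurrent''
always means both positively and negatively recurrent.

\subsection{Two fixed point theorems}

\begin{theorem}[Brouwer \cite{Br}]\label{th:brouwer}
An orientation preserving homeomorphism of the plane with a relatively compact
forward orbit has a fixed point.
\end{theorem}

A homeomorphism of the open annulus has the \emph{intersection property} if every
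essential simple loop meets its image. The next statement is a form of Franks'
version \cite{F} of the Poincar\'e--Birkhoff theorem. It is \cite[Lemma~9]{W},
applied to small disks around $x^+$ and $x^-$.

\begin{theorem}\label{th:PB}
Let $F$ be a lift to the plane of a homeomorphism of the open annulus which is
isotopic to the identity and has the intersection property, and let $T$ generate
the deck group. Suppose that there are points $x^\pm$ with distinct projections,
and positive integers $k_i^\pm$, $n_i^\pm$, such that
\[
T^{-k_i^+}F^{n_i^+}(x^+)\to x^+\qquad\text{and}\qquad
T^{k_i^-}F^{n_i^-}(x^-)\to x^- .
\]
Then $F$ has a fixed point.
\end{theorem}

\subsection{Transverse foliations}

A path is \emph{transverse} to an oriented foliation if it locally crosses the
leaves from right to left. For an isotopy $I$, set $\fix(I)=\bigcap_t\fix(f_t)$.

\begin{theorem}[\cite{BCL}, \cite{Lec}]
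There are an isotopy $I$ from $\Id$ to $f$ and an oriented topological foliation
of $S\setminus\fix(I)$ such that each path $I(z)$, $z\notin\fix(I)$, is homotopic
in $S\setminus\fix(I)$, with fixed endpoints, to a transverse path.
\end{theorem}

We fix such an isotopy and such a foliation. The set $\fix(I)$ is not empty because
$\chi(S)\ne0$. Let $M$ be a connected component of its complement; it is invariant
under every $f_t$. We write
\begin{itemize}
\item $\tM$ for its universal cover, which is a plane;
\item $\G$ for the group of deck transformations, which is free, and
$T\mapsto[T]$ for the natural morphism $\G\to H_1(S,\Z)$;
\item $\tf$ for the lift of $f|_M$ given by $I$, which commutes with $\G$.
\end{itemize}

By a \emph{leaf} we mean a leaf of the lifted foliation of $\tM$. A leaf $\phi$ is
a properly embedded line, and we denote by $R_\phi$ and $L_\phi$ its closed right
and left sides. A transverse path meets $\phi$ at most once, and each $x\in\tM$ is
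joined to $\tf(x)$ by such a path. In particular
\begin{equation}\label{eq:brouwer}
\tf(L_\phi)\subset L_\phi,\qquad \tf^{-1}(R_\phi)\subset R_\phi .
\end{equation}
Write $\phi<\psi$ if $L_\psi\subsetneq L_\phi$. For $T\in\G$, the integers $k$ such
that $\phi<T^k\phi$ form a semigroup that does not contain $0$. So \emph{they all
have the same sign}.

Say that $x$ \emph{crosses} $\phi$ between the times $j<k$ if
$\tf^j(x)\notin L_\phi$ and $\tf^k(x)\notin R_\phi$. This is an open condition on
$x$. The set $\Cr(x)$ of leaves crossed by $x$ is the set of leaves met by a
transverse path running through the whole orbit. It is therefore totally ordered
by $<$, in the order of crossing, and the union of its leaves is path connected.

We call $x\in\tM$ \emph{recurrent} if its projection $z\in M$ is, and we set
$\rot(x)=\rot(z)$. A \emph{return sequence} of $x$ is a sequence $(n_i,g_i)$ in
$\Z\times\G$ such that $n_i\to+\infty$ and $g_i^{-1}\tf^{n_i}(x)\to x$. Note that
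$[g_i]/n_i\to\rot(x)$ if the latter exists.

\begin{lemma}\label{le:return}
Let $(n_i,g_i)$ be a return sequence of $x$ and let $\phi,\psi\in\Cr(x)$. For $i$
large, $g_i\phi\in\Cr(x)$ and $\psi<g_i\phi$. In particular, no element of $\G$
occurs infinitely often among the $g_i$.
\end{lemma}

\begin{proof}
Choose $c$ such that $x$ crosses $\phi$ and $\psi$ between the times $-c$ and $c$.
For $i$ large, so does $g_i^{-1}\tf^{n_i}(x)$. Hence $x$ crosses $g_i\phi$ between
the times $n_i-c$ and $n_i+c$, which is after it has crossed $\psi$.
\end{proof}

\subsection{Realized pairs}\label{ss:realized}

Let $T\in\G\setminus\{\Id\}$ and $r\geq1$. The pair $(T,r)$ is \emph{realized} if
$T^{-p}\tf^{rq}$ has a fixed point in $\tM$ for all integers $1\le p\le q$.

\begin{lemma}\label{le:realized}
If $(T,r)$ is realized and $\kappa$ is the free homotopy class in $S$ defined by
$T$, then $(\kappa,r)$ is a homotopical interval of rotation.
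\end{lemma}

\begin{proof}
Write $T=T_0^s$, where $s\geq1$ and $T_0$ is not a proper power. For the fraction
$0/1$, take a point of $\fix(I)$. For $0<p/q\leq 1$ in lowest terms, let $x$ be
fixed by $T^{-p}\tf^{rq}$ and let $z$ be its projection, so that
$I^{rq}(z)\in\kappa^p$. Let $d$ be the period of $z$, and write $rq=dl$ and
$\tf^d(x)=gx$ with $g\in\G$. Then $g^l=T_0^{sp}$. As $\G$ is free, $g$ is a power
of $T_0$, so $l$ divides $sp$. Since $l$ also divides $rq$, it divides $rs$, and
$d\geq q/s$.
\end{proof}

A vector of $H_1(S,\R)$ will be called \emph{approximable} if it is a limit of
vectors $[\kappa]/r$ given by homotopical intervals of rotation.

\subsection{The circle at infinity}\label{ss:circle}

Suppose that $\G$ is not abelian. Then $M$ carries a complete hyperbolic metric of
the first kind (see \cite{M}). In other words, we can identify $\tM$ with the unit
disk $\D$, and $\G$ with a Fuchsian group whose limit set is $\Sinf=\partial\D$. A
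\emph{chord} is an ordered pair of points of $\Sinf$, called its \emph{ends}. Two
chords are \emph{linked} if their four ends are distinct and alternate on $\Sinf$.
We will use the following classical facts (see \cite{Be} and \cite{CC}).

\begin{enumerate}
\item[(H1)] Every $\G$-orbit in $\Sinf$ is dense, and the stabilizer of a point of
$\Sinf$ is trivial or infinite cyclic. Each $T\neq\Id$ has a repelling fixed point
$\alpha(T)$ and an attracting one $\omega(T)$, which coincide if $T$ is parabolic.
In that case there is a $T$-invariant horodisk $H$ such that the fibers of
$H/T\to M$ have bounded cardinality.
\item[(H2)] Say that a sequence $(g_i)$ in $\G$ \emph{goes from $\alpha$ to
$\omega$}, two points of $\Sinf$, if $g_i\to\omega$ locally uniformly on
$\Db\setminus\{\alpha\}$ and $g_i^{-1}\to\alpha$ locally uniformly on
$\Db\setminus\{\omega\}$. Every sequence of distinct elements has a subsequence
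with this property, for some $\alpha$ and $\omega$.
\item[(H3)] The map $\tf$ extends to a homeomorphism of $\Db$ equal to the
identity on $\Sinf$. Indeed, the axes of hyperbolic elements cut off arbitrarily
small neighborhoods of each point of $\Sinf$, and $\tf$, which preserves the
orientation, moves each axis by a bounded distance.
\item[(H4)] If two chords are linked, a continuum of $\Db$ containing the ends of
the first meets every continuum containing the ends of the second.
\end{enumerate}

\section{Annular covering spaces}\label{s:annular}

In this section we fix $T\in\G\setminus\{\Id\}$. We denote by $\hf$ the
homeomorphism induced by $\tf$ on the annulus $\hM=\tM/T$. An $f$-invariant
probability measure $\mu$, restricted to $M$, lifts to a locally finite
$\hf$-invariant measure $\hat\mu$.

\subsection{Flux}\label{ss:flux}

Let $\wedge$ be the intersection form of $S$. The morphism
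\[
\Phi:\G\to\R,\qquad \Phi(g)=[g]\wedge\rot(\lambda),
\]
\emph{has discrete image}, because $\rot(\lambda)\in\R H_1(S,\Z)$. Let $\Gamma$ be
an essential simple loop of $\hM$, oriented like $T$, and let $E$ be its closed
left side. The function $\eta=\one_E\circ\hf-\one_E$ has compact support.

\begin{lemma}
We have $\Phi(T)=\int\eta\,d\hat\lambda$.
\end{lemma}

\begin{proof}
Let $u$ be a smooth function equal to $\one_E$ outside a compact set. Summing $du$
over the sheets of $\hM\to M$ gives a closed $1$-form $\beta$ with compact support
in $M$, which we extend by zero to $S$. For a closed $1$-form $\theta$ on $S$ with
lift $\hat\theta$, we have
$\int_S\theta\wedge\beta=\int_{\hM}\hat\theta\wedge du=\langle[\theta],[T]\rangle$.
So $\beta$ is Poincar\'e dual to $[T]$, and
\[
\Phi(T)=\int_M\Big(\int_{I(z)}\beta\Big)\,d\lambda(z)
=\int(u\circ\hf-u)\,d\hat\lambda .
\]
Since $u-\one_E$ is integrable and $\hat\lambda$ is invariant, we may replace $u$
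by $\one_E$.
\end{proof}

Let $X^+$ be the set of points $\hat x$ such that $\hf^{-n}(\hat x)\notin E$ and
$\hf^{n}(\hat x)\in E$ for all large $n$. Define $X^-$ by exchanging $E$ and its
complement. As $E$ is closed, no point of $X^+\cup X^-$ is recurrent for $\hf$.

\begin{corollary}\label{co:flux}
The following assertions hold.
\begin{enumerate}
\item If one side of $\Gamma$ has finite $\hat\lambda$-measure, then $\Phi(T)=0$.
\item If $\Phi(T)=0$, then $\hf^q$ has the intersection property for all $q\geq1$.
\item We have $\Phi(T)=m^+-m^-$, where $m^\pm\geq0$ vanishes if and only if
$\hat\lambda(X^\pm)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (1) follows from the invariance of $\hat\lambda$. If
$\hf^q(\Gamma)\cap\Gamma=\emptyset$, the function $\one_E\circ\hf^q-\one_E$ has
constant sign and is nonzero on a nonempty open set. Its integral is $q\Phi(T)$,
and $\Gamma$ is arbitrary, so (2) holds.

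For (3), note that the nonzero values of $\eta$ along an orbit are alternately $1$
and $-1$. The set $D=\{\eta\neq0\}$ has finite measure. By Poincar\'e recurrence,
almost every orbit visits $D$ either infinitely often in both directions of time,
or finitely often. Orbits of the first kind contribute $0$ to
$\int\eta\,d\hat\lambda$, since the first return map to $D$ preserves $\hat\lambda$
and changes the sign of $\eta$. Along an orbit of the second kind, the sum of
$\eta$ is $\pm1$ if the orbit lies in $X^\pm$, and $0$ otherwise. So we can take
$m^\pm=\hat\lambda(D_0\cap X^\pm)$, where $D_0$ is the set of first visits to $D$.
\end{proof}

\subsection{Turning points}

Say that $x\in\tM$ \emph{turns around $T$} if its projection to $\hM$ is recurrent,
and if there is $a\in(0,+\infty]$ such that $k_i/n_i\to a$ for every return
sequence of $x$ of the form $(n_i,T^{k_i})$.

\begin{lemma}\label{le:turning}
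Let $Z\subset\hM$ be an invariant Borel set with $\hat\mu(Z)<\infty$. The lifts of
$\hat\mu$-almost every point of $Z$ turn around $T$ or around $T^{-1}$.
\end{lemma}

\begin{proof}
Cover $\tM$ by countably many open disks $U$, each so small that it projects
injectively onto a disk $\hat U\subset\hM$ and that all its points cross a common
leaf $\phi$ between the times $0$ and $1$. If $\tf^n(U)$ meets $T^kU$ with $n\ge1$,
then $\phi<T^k\phi$. So these integers $k$ are nonzero and of the same sign, say
positive. Consider the first return map of $\hf$ to $Z\cap\hat U$, and write
$\tf^{\tau(x)}(x)\in T^{\delta(x)}U$ for the first return of $x\in U$. The function
$\tau$ is integrable by Kac's lemma, and $\delta\geq1$. Their Birkhoff averages
converge almost everywhere, to $\tau^*\in[1,+\infty)$ and
$\delta^*\in[1,+\infty]$. Take $a=\delta^*/\tau^*$.
\end{proof}

\begin{proposition}\label{prop:PB}
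If $x$ turns around $T$, if $\rot(x)$ exists and if $\Phi(T)=0$, then $\rot(x)$ is
approximable.
\end{proposition}

\begin{proof}
Assume first that $\G$ is not abelian. By (H3), $\hf$ extends by the identity to
the boundary of $(\Db\setminus\{\alpha(T),\omega(T)\})/T$, which consists of one or
two circles. Glue a collar to each of them and extend $\hf$ and $\tf$ by the
identity. We get a homeomorphism of an open annulus. Its iterates have the
intersection property, by Corollary~\ref{co:flux}(2), because a loop that leaves
$\hM$ contains a fixed point.

Let $p,q\geq1$ satisfy $p/q<a$, and set $F=T^{-p}\tf^q$. A recurrent point of $\hf$
is recurrent for $\hf^q$, so $x$ has a return sequence $(qn_i,T^{k_i})$. Then
$T^{-(k_i-pn_i)}F^{n_i}(x)\to x$, and $k_i-pn_i>0$ for $i$ large. A point $x^-$
over a collar satisfies $TF(x^-)=x^-$. By Theorem~\ref{th:PB}, $F$ has a fixed
point, which must lie in $\tM$. Hence $(T^k,r)$ is realized whenever $0<k/r<a$.

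Now $\rot(x)=a[T]$ if $a$ is finite, and $\rot(x)=[T]=0$ otherwise. In both cases
$[T^k]/r\to\rot(x)$ as $k/r\to a$, and Lemma~\ref{le:realized} concludes.

If $\G$ is abelian, $M$ is an annulus. There is $z_0\in\fix(I)$ such that its core
is essential in $S\setminus\{z_0\}$: any $z_0$ will do if the core is essential in
$S$, and otherwise we take $z_0$ in the disk that it bounds.
Paragraphs~\ref{ss:realized}, \ref{ss:circle} and~\ref{ss:flux} make no use of the
foliation, so the argument above applies with $S\setminus\{z_0\}$ in place of $M$.
\end{proof}

\section{The foliation seen from infinity}\label{s:infinity}

In this section and the next one, $\G$ is not abelian and $\tM=\D$.

\subsection{Endpoints of leaves}

\begin{lemma}\label{le:endpoints}
Every half-leaf converges to a point of $\Sinf$.
\end{lemma}

\begin{proof}
Take a recurrent point $x$ (recall that $\lambda(M)>0$) and a return sequence
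$(n_i,g_i)$. A transverse path from $\tf^{-1}(x)$ to $x$ can be modified in a
flow-box so as to start at any nearby point, such as $g_i^{-1}\tf^{n_i-1}(x)$ for
$i$ large. So there is a transverse path from $x$ to $g_ix$, through
$\tf^{n_i-1}(x)$. Its images under the nonnegative powers of $g_i$ form a
transverse ray converging to $\omega(g_i)$.

Suppose that a half-leaf accumulates on two points of $\Sinf$. By (H1), the limits
of two translates of our ray separate these points in $\Sinf$. Join these two rays
by a compact path of $\D$. The half-leaf is proper and meets each ray at most
once, so it eventually avoids the resulting continuum. This contradicts (H4).
\end{proof}

From now on \emph{$R_\phi$ and $L_\phi$ denote the closures in $\Db$ of the two
sides of $\phi$}. These continua meet $\Sinf$ and still satisfy
\eqref{eq:brouwer}. Their intersection consists of $\phi$ and its one or two
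endpoints.

\subsection{Narrow points}

A recurrent point $x$ is \emph{narrow} if there are $\phi^-,\phi^+\in\Cr(x)$ such
that $R_{\phi^-}\cap L_{\phi^+}=\emptyset$.

\begin{lemma}\label{le:narrow}
Let $x$ be a recurrent point.
\begin{enumerate}
\item If $x$ is narrow, there are $\alpha,\omega\in\Sinf$ such that
\[
\bigcap_{\phi\in\Cr(x)}R_\phi=\{\alpha\},\qquad
\bigcap_{\phi\in\Cr(x)}L_\phi=\{\omega\},
\]
and $\alpha\notin L_\phi$, $\omega\notin R_\phi$ for all $\phi\in\Cr(x)$. Moreover
$x$ has a return sequence such that $(g_i)$ goes from $\alpha$ to $\omega$ and
$g_i^{-1}\omega\to\omega$.
\item If $x$ is not narrow, the leaves of $\Cr(x)$ have one or two common
endpoints, and these have nontrivial stabilizers.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:return} and (H2), there is a return sequence such that $(g_i)$
goes from some $\alpha$ to some $\omega$. Let $\phi\in\Cr(x)$. For $i$ large we have
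$g_i\phi\in\Cr(x)$, $g_i^{-1}R_\phi\subset R_\phi$ and $g_iL_\phi\subset L_\phi$.
It follows that $\alpha\in R_\phi$ and $\omega\in L_\phi$.

(1) Since $\alpha\notin L_{\phi^+}$, the sets $L_{g_i\phi^+}=g_iL_{\phi^+}$
converge to $\{\omega\}$. So the nested sets $L_\phi$ shrink to $\{\omega\}$. For
each $\phi\in\Cr(x)$ and $i$ large, we have $\omega\in L_{g_i\phi}$, that is
$g_i^{-1}\omega\in L_\phi$. Hence $g_i^{-1}\omega\to\omega$. Also
$\omega\in g_iL_{\phi^+}$ while $R_\phi\subset g_iR_{\phi^-}$, so
$\omega\notin R_\phi$. By reversing time, the sets $R_\phi$ shrink to a point that
lies in no $L_\phi$, and this point must be $\alpha$.

(2) The compact sets $R_\phi\cap L_\psi$, where $\phi,\psi\in\Cr(x)$, have the
finite intersection property. A point $\zeta$ lying in all of them is an endpoint
of every leaf of $\Cr(x)$. For any such common endpoint and all large $i$, the
point $g_i^{-1}\zeta$ is an endpoint of a fixed leaf $\phi\in\Cr(x)$. So
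$g_i^{-1}\zeta=g_j^{-1}\zeta$ for some $g_i\neq g_j$.
\end{proof}

\subsection{The chord of a typical point}

For $x$ recurrent, let $e(x)$ be the set $\{\alpha,\omega\}$ in case (1), and the
set of common endpoints in case (2). Call $x$ \emph{typical} if it is recurrent, if
$\rot(x)$ exists, and if $x$ turns around $T$ or $T^{-1}$ for every $T\neq\Id$ that
fixes a point of $e(x)$. This notion is $\G$-invariant.

\begin{lemma}\label{le:typical}
For every invariant probability measure $\mu$, the lifts of $\mu$-almost every
point of $M$ are typical.
\end{lemma}

\begin{proof}
There are countably many pairs $(T,\zeta)$ with $T\neq\Id$ and $T\zeta=\zeta$. For
each one, the recurrent points $x$ with $\zeta\in e(x)$ form a Borel set invariant
under $\tf$ and $T$. Let $Z$ be its image in $\tM/T$. Since $e(gx)=g\,e(x)$ has at
most two elements, the fibers of $Z\to M$ have at most
$2\,[\mathrm{Stab}(\zeta):\langle T\rangle]$ points. So $\hat\mu(Z)<\infty$, and
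Lemma~\ref{le:turning} applies.
\end{proof}

We attach a chord $\gamma_x=(\alpha_x,\omega_x)$ to each typical point $x$. If $x$
is narrow, it is given by Lemma~\ref{le:narrow}(1). Otherwise we choose $T$ that
fixes a point of $e(x)$ and around which $x$ turns, and we set
$\gamma_x=(\alpha(T),\omega(T))$.

\begin{lemma}\label{le:chord}
Let $x$ be a typical point.
\begin{enumerate}
\item Its backward orbit accumulates on $\alpha_x$ and its forward orbit on
$\omega_x$. It has a return sequence such that $(g_i)$ goes from $\alpha_x$ to
$\omega_x$ and $g_i^{-1}\gamma_x\to\gamma_x$.
\item If $T\neq\Id$ fixes an end of $\gamma_x$, then $x$ turns around $T$ or
$T^{-1}$, and the ends of $\gamma_x$ are the fixed points of $T$.
\item Let $T$ be hyperbolic, and define $X^\pm\subset\tM/T$ using the projection
of its axis. If $x$ projects into $X^+$, then $\alpha_x$ lies strictly on the right
of the axis and $\omega_x$ strictly on its left. For $X^-$ the sides are exchanged.
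\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x$ turns around some $T$, and let $\phi\in\Cr(x)$. There is a return
sequence $(n_i,T^{k_i})$, with $k_i\to+\infty$ and $\phi<T^{k_i}\phi$. There are
also returns $T^{l_i}$ at times tending to $-\infty$. By Lemma~\ref{le:return} with
time reversed, $|l_i|\to\infty$ and $T^{l_i}\phi<\phi$, so $l_i\to-\infty$. The
orbit of $x$ thus accumulates on $\alpha(T)$ in the past and on $\omega(T)$ in the
future. This proves (1) when $x$ is not narrow, and (2) then follows from (H1).

If $x$ is narrow, its orbit converges to $\alpha_x$ in the past and to $\omega_x$
in the future, by \eqref{eq:brouwer}. So (1) follows from Lemma~\ref{le:narrow},
and (2) from the previous paragraph.

In (3), the projection of $x$ to $\tM/T$ is not recurrent. By (2), no end of
$\gamma_x$ is fixed by $T$, and we conclude with (1).
\end{proof}

\begin{lemma}\label{le:onenarrow}
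If two typical points have linked chords, one of them is narrow.
\end{lemma}

\begin{proof}
Suppose that neither of the two points $x$, $x'$ is narrow. Let $T$, $T'$ be the
elements defining their chords; they fix $\zeta\in e(x)$ and $\zeta'\in e(x')$
respectively. By Lemma~\ref{le:return}, $\Cr(x)$ contains two leaves $\phi$ and
$T^k\phi$ with $k\geq1$. Join a point $w\in\phi$ to $T^kw$ within the union of the
leaves of $\Cr(x)$. The images of this path under the powers of $T^k$ form a curve
from $\alpha_x$ to $\omega_x$ that meets only leaves ending at $\zeta$. By (H4), it
meets the analogous curve for $x'$. So some leaf $\psi$ joins $\zeta$ to $\zeta'$.

Among the leaves $T^j\psi$, $j\in\Z$, some have endpoints arbitrarily close to the
ends of $\gamma_x$, and likewise for $T'$ and $\gamma_{x'}$. We obtain two leaves
with linked endpoints, contradicting (H4).
\end{proof}

\section{Forcing periodic orbits}\label{s:forcing}

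The letters $R$ and $L$, with or without indices, stand for right and left sides
of arbitrary leaves. We write $R\xrightarrow{n}L$ if $n\geq0$ and
$\tf^n(R)\cap L\neq\emptyset$. By \eqref{eq:brouwer}, this persists when $n$
increases. Two pairs of sets are \emph{linked} if choosing one point of $\Sinf$ in
each of the four sets can produce two linked chords.

\subsection{Two planar lemmas}

\begin{lemma}\label{le:forcing}
Let $R$, $L$, $R'$, $L'$ be pairwise disjoint and let $n,m\geq0$.
\begin{enumerate}
\item If $\tf^n(R)\cup L$ meets $R'\cup\tf^{-m}(L')$, then $R\xrightarrow{n+m}L'$.
\item If $R\xrightarrow{n}L$, $R'\xrightarrow{m}L'$ and $(R,L)$ is linked with
$(R',L')$, then $R\xrightarrow{n+m}L'$ and $R'\xrightarrow{n+m}L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:brouwer}, $\tf^n(R)$ misses $R'$, and $L$ misses
$R'\cup\tf^{-m}(L')$. This gives (1). In (2), the two sets of (1) are continua,
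which meet by (H4); the two pairs play symmetric roles.
\end{proof}

\begin{lemma}\label{le:rectangle}
Let $T\in\G$ and $r\geq1$. Suppose that:
\begin{enumerate}
\item $R$, $R'$, $L$, $L'$, $TL$, $TL'$ are pairwise disjoint, and $(R,R')$ is
linked with $(L,L')$;
\item each of $\tf^r(R)$, $\tf^r(R')$ meets each of $TL$, $TL'$;
\item some path of $\D$ joins $L$ to $L'$ and avoids
$W=\bigcup_{k\geq0}T^k(R\cup R')$.
\end{enumerate}
Then $(T,r)$ is realized.
\end{lemma}

\begin{proof}
Call \emph{good} a path as in (3). We claim that for each $N\geq r$ there is a
compact set $Q_N\subset\D$ such that every good path has a subpath in $Q_N$ whose
image under $T^{-1}\tf^N$ is good.

Let $\Sigma\simeq\R\times[0,1]$ be the closed strip of $\D$ between the leaves
bounding $R$ and $R'$. The sets $\tf^{-N}(TL)$ and $\tf^{-N}(TL')$ meet $R$ and
$R'$, and they do so inside $\D$ by (H3). Hence they contain arcs $\sigma$ and
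$\sigma'$ crossing $\Sigma$ from one side to the other. These arcs are disjoint, so
they bound a compact rectangle $Q_N\subset\Sigma$. By \eqref{eq:brouwer}, they
avoid $L\cup L'$. The sets $L\cap\D$ and $L'\cap\D$ are connected and not
relatively compact in $\D$, so they lie in $\Sigma\setminus Q_N$. They lie in
different components, because $R\cup\sigma\cup R'$ separates them by (H4).

A good path therefore has a subpath in $Q_N$ with one endpoint on $\sigma$ and the
other on $\sigma'$. Its image under $T^{-1}\tf^N$ joins $L$ and $L'$. This image
avoids $W$ since $\tf^{-N}(TW)\subset W$. The claim is proved.

Given $1\le p\le q$, write $rq=N_1+\dots+N_p$ with all $N_j\geq r$. Starting from a
good path, apply the claim with $N_1,\dots,N_p$, repeated periodically. We get a
nested sequence of compact subpaths. The forward orbit of a common point under
$T^{-p}\tf^{rq}$ stays in $Q_{N_1}$, and Theorem~\ref{th:brouwer} provides a fixed
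point.
\end{proof}

\subsection{Linked chords}

\begin{proposition}\label{prop:linked}
If two typical points $x$ and $y$ have linked chords, then $\rot(x)$ and $\rot(y)$
are approximable.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:onenarrow} we may assume that $x$ is narrow. Write
$\gamma_x=(\alpha,\omega)$ and $\gamma_y=(\xi^-,\xi^+)$. Let $(n_i,g_i)$ and
$(m_j,h_j)$ be the return sequences of $x$ and $y$ given by
Lemma~\ref{le:chord}(1).

\medskip
\noindent\emph{Step 1: four parallel copies of $\gamma_x$.}
The points $h_j\alpha$ and $h_j\omega$ tend to $\xi^+$. Since
$h_j^{-1}\gamma_y\to\gamma_y$, they eventually lie on the same sides of $\gamma_y$
as $\alpha$ and $\omega$ respectively. So we can fix $h=h_{j_0}$ such that
\[
\xi^-,\ \omega,\ h\omega,\ \xi^+,\ h\alpha,\ \alpha
\]
are distinct and in this cyclic order, for a suitable orientation of $\Sinf$.
Center small disjoint Euclidean disks at these six points. By
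Lemma~\ref{le:narrow}, there are $\phi^\pm\in\Cr(x)$ such that $R=R_{\phi^-}$,
$L=L_{\phi^+}$, $hR$ and $hL$ lie in the disks centered at $\alpha$, $\omega$,
$h\alpha$ and $h\omega$. Set
\[
(R_0,R_1,R_2,R_3)=(R,\,hR,\,h_jR,\,h_jhR),
\]
and define $L_0,\dots,L_3$ in the same way. For $j$ large, $h_j$ maps the
complement in $\Db$ of the disk at $\xi^-$ into the disk at $\xi^+$. The eight
sets are then pairwise disjoint, and along $\Sinf$ we meet successively (see
Figure~\ref{fig})
\[
\xi^-,\ L_0,\ L_1,\ L_2,\ L_3,\ h_j\xi^+,\ R_3,\ R_2,\ R_1,\ R_0 .
\]

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
\foreach \nb/\angL/\angR in {0/-45/225,1/-20/200,2/20/160,3/45/135}{
  \begin{scope}
    \clip (0,0) circle (2.2);
    \fill[gray!35] (\angL:2.2) circle (.3);
    \fill[gray!35] (\angR:2.2) circle (.3);
  \end{scope}
  \node at (\angL:2.65) {$L_{\nb}$};
  \node at (\angR:2.65) {$R_{\nb}$};
  \draw[->] (\angR:1.9) -- (\angL:1.9);
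}
\draw (0,0) circle (2.2);
\draw[->,thick] (0,-2.2) node[below]{$\xi^-$} -- (0,2.2) node[above]{$h_j\xi^+$};
\node[right] at (0,0) {$y$};
\end{tikzpicture}
\caption{The orbit of $y$ and four translates of the orbit of $x$.}\label{fig}
\end{figure}

\noindent\emph{Step 2: the orbit of $y$ drags $R_0$ to $L_3$.}
Fix $c\geq0$ such that $x$ crosses $\phi^-$ and $\phi^+$ between the times $-c$ and
$c$. The sets
\[
K^-=\tf^{2c}(R)\cup L,\qquad K^+=h\big(R\cup\tf^{-2c}(L)\big)
\]
are continua, and $\xi^\pm\notin K^\pm$ by (H3). Choose a compact connected
neighborhood $V^\pm$ of $\xi^\pm$ in $\Db$ that is disjoint from $K^\pm$. Choose
$c^\pm\geq0$ such that $\tf^{\pm c^\pm}(y)$ is interior to $V^\pm$. None of these
choices depends on $j$. Set $m=m_j+c^-+c^+$.

For $j$ large, $\tf^{m_j+c^+}(y)$ lies in both $\tf^m(V^-)$ and $h_jV^+$. Their
union is a continuum containing $\xi^-$ and $h_j\xi^+$. By (H4) it meets
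$\tf^m(K^-)$, which contains $\alpha$ and $\omega$, and it can only do so within
$h_jV^+$. So $\tf^m(K^-)\cup h_jV^+$ is a continuum containing $\alpha$ and
$h_j\xi^+$. By (H4) it meets $h_jK^+$, and it can only do so within $\tf^m(K^-)$.
Thus $\tf^{m+2c}(R_0)\cup L_0$ meets $R_3\cup\tf^{-2c}(L_3)$, and
Lemma~\ref{le:forcing}(1) gives
\begin{equation}\label{eq:drag}
R_0\xrightarrow{m+4c}L_3 .
\end{equation}

\noindent\emph{Step 3: closing up with a return of $x$.}
For $i$ large, independently of $j$, we have $\phi^+<g_i\phi^-$ and
$\tf^{n_i+c}(x)\in g_iL$. Therefore $T=h_jg_ih^{-1}$ satisfies
\begin{equation}\label{eq:T}
T(\Db\setminus R_1)\subset L_2
\qquad\text{and}\qquad
R_2\xrightarrow{n_i+2c}TL_1 .
\end{equation}
In particular $TR_0$, $TR_2$, $TL_1$, $TL_2$ and $TL_3$ lie in $L_2$, and
$T^{-1}R_2\subset R_1$. Let us check the hypotheses of Lemma~\ref{le:rectangle} for
the pairs $(R_2,TR_0)$ and $(L_1,L_3)$, with $r=n_i+m+6c$.
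\begin{enumerate}
\item The sets $TR_0$, $TL_1$, $TL_3$ are disjoint subsets of $L_2$, and
$(R_2,L_2)$ is linked with $(L_1,L_3)$.
\item As $(R_1,L_1)$ is linked with $(R_0,L_3)$, so is $(T^{-1}R_2,L_1)$. Hence
$(R_2,TL_1)$ is linked with $(TR_0,TL_3)$. By \eqref{eq:drag}, \eqref{eq:T} and
Lemma~\ref{le:forcing}(2), each of $\tf^r(R_2)$, $\tf^r(TR_0)$ meets each of
$TL_1$, $TL_3$.
\item We have $W\subset R_2\cup L_2$, and $\D\setminus(R_2\cup L_2)$ is an open
strip meeting $L_1$ and $L_3$.
\end{enumerate}
So $(T,r)$ is realized for all large $i$ and $j$, and
\[
\frac{[T]}{r}=\frac{[g_i]+[h_j]-[h]}{n_i+m_j+6c+c^-+c^+}.
\]
This tends to $\rot(x)$ as $i\to\infty$ with $j$ fixed, and to $\rot(y)$ as
$j\to\infty$ with $i$ fixed. We conclude with Lemma~\ref{le:realized}.
\end{proof}

\section{Proof of the main theorem}

The first assertion of Theorem~\ref{th:main} follows from the second. Indeed it is
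obvious if $f=\Id$. Otherwise the non-fixed points have positive $\lambda$-measure,
so the second assertion applies to some ergodic component of $\lambda$ and yields
points of arbitrarily large period.

Let $\nu$ be as in the theorem; we have to show that $\rot(\nu)$ is approximable.
Since $\fix(I)$ consists of contractible fixed points, ergodicity gives a component
$M$ of $S\setminus\fix(I)$ with $\nu(M)=1$. Its group $\G$ is not trivial, by
Lemma~\ref{le:return}.

If $\G=\langle T\rangle$, then $\tM/T=M$ has finite measure for both $\lambda$ and
$\nu$. We conclude by Corollary~\ref{co:flux}(1), Lemma~\ref{le:turning} and
Proposition~\ref{prop:PB}. So we assume that $\G$ is not abelian. By
Lemma~\ref{le:typical}, there is a typical point $x$ with $\rot(x)=\rot(\nu)$.

\medskip
\noindent\emph{First case: some $T\neq\Id$ fixes an end of $\gamma_x$.}
By Lemma~\ref{le:chord}(2), we may assume that $x$ turns around $T$, and the ends
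of $\gamma_x$ are the fixed points of $T$. If $\Phi(T)=0$,
Proposition~\ref{prop:PB} applies. If $\Phi(T)\neq0$, then $T$ is hyperbolic, by
(H1) and Corollary~\ref{co:flux}(1). By Corollary~\ref{co:flux}(3) and
Lemma~\ref{le:typical}, some typical point $y$ projects into $X^+\cup X^-$. Its
chord is linked with $\gamma_x$ by Lemma~\ref{le:chord}(3), and
Proposition~\ref{prop:linked} applies.

\medskip
\noindent\emph{Second case: both ends of $\gamma_x$ have trivial stabilizer.}
Then $x$ is narrow. For $h\in\G$, the point $hx$ is typical, with chord $h\gamma_x$
and rotation vector $\rot(\nu)$. By Proposition~\ref{prop:linked}, it is enough to
find a typical point whose chord is linked with some $h\gamma_x$. We suppose that
there is none and look for a contradiction.

Fix $\phi\in\Cr(x)$. By Lemma~\ref{le:narrow}(1), there are open arcs
$J^-\ni\alpha_x$ and $J^+\ni\omega_x$ of $\Sinf$ such that
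$J^-\cap L_\phi=J^+\cap R_\phi=\emptyset$. These arcs are disjoint, and by
\eqref{eq:brouwer}:
\begin{equation}\label{eq:oneway}
\text{no orbit accumulates on $J^+$ in the past and on $J^-$ in the future.}
\end{equation}
Let $\mathcal H$ be the set of $h\in\G$ such that $h\gamma_x\in J^-\times J^+$.
Two distinct elements of $\mathcal H$ give chords that have no common end and are
not linked, so one of these chords lies on the left of the other.

\begin{lemma}\label{le:monotone}
If $h,h'\in\mathcal H$ and $h'\gamma_x$ lies on the left of $h\gamma_x$, then
$\Phi(h')<\Phi(h)$.
\end{lemma}

\begin{proof}
Set $\gamma=h\gamma_x$ and $T=h'h^{-1}$. The closed arc of $\Sinf$ on the left of
$\gamma$ is mapped by $T$ into its own interior. So $T$ is hyperbolic, and $\gamma$
goes from the left of its axis to the right. By Lemma~\ref{le:narrow}(1), $hx$
crosses leaves $\psi^-$ and $\psi^+$ such that $R_{\psi^-}$ is strictly on the left
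of the axis and $L_{\psi^+}$ strictly on its right. All nearby points cross these
leaves too, and so they project into $X^-$. Thus $\hat\lambda(X^-)>0$.

Suppose that a typical point $y$ projects into $X^+$. By Lemma~\ref{le:chord}(3),
$\gamma_y$ goes from the right of the axis to the left. It is linked with none of
the chords $T^k\gamma$, so for some $k$ the chord $T^{-k}\gamma_y$ lies between
$\gamma$ and $T\gamma$, common ends being allowed. Since $\gamma$ and $T\gamma$
belong to $J^-\times J^+$, this gives $T^{-k}\alpha_y\in J^+$ and
$T^{-k}\omega_y\in J^-$. The orbit of $T^{-k}y$ then contradicts
\eqref{eq:oneway}.

So $\hat\lambda(X^+)=0$, and $\Phi(T)<0$ by Corollary~\ref{co:flux}(3).
\end{proof}

By Lemmas~\ref{le:return} and~\ref{le:chord}(1), there is a sequence $(h_i)$ in
$\mathcal H\setminus\{\Id\}$ such that $h_i\gamma_x\to\gamma_x$. After extraction,
these chords lie on one side of $\gamma_x$ and approach it strictly monotonically.
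Since $\Id\in\mathcal H$, Lemma~\ref{le:monotone} gives
\[
|\Phi(h_1)|>|\Phi(h_2)|>|\Phi(h_3)|>\cdots
\]
This is impossible, because $\Phi(\G)$ is a discrete subgroup of $\R$.
Theorem~\ref{th:main} is proved. \qed

\end{document}
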